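# Stable realization of Poincaré duality groups beyond hyperbolicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferry, Lück and Weinberger proved that for a hyperbolic $PD_3$ group $G$ and a closed manifold $N$ of dimension at least 2, the product $BG\times N$ is simple homotopy equivalent to a closed manifold. We prove this for every Farrell–Jones $PD_3$ group that has a quadratic isoperimetric inequality, a $\mathcal Z$-structure, or a coarsely embedded plane. In higher dimensions, given a normal map, we replace the hypothesis that the boundary is a sphere by the hypothesis that it contains one disk of codimension one. The proof rests on a sharp inequality for twisted signatures.

## 1. Introduction

All Poincaré duality groups ($PD_n$ groups) in this paper are finitely presented, and $n\ge3$. *Farrell–Jones* means satisfying the Full Farrell–Jones Conjecture. This class is closed under subgroups and finite products. It contains the hyperbolic groups, the finite-dimensional CAT(0) groups and the 3-manifold groups [FLW, Theorem 4.1].

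### Previous results

* Ferry, Lück and Weinberger proved the stable realization theorem in the abstract [FLW, Theorems 0.3 and 0.4].
* A 2026 preprint of OpenAI proves Cannon's conjecture [O1]. By that result hyperbolic $PD_3$ groups are 3-manifold groups, so an improvement of [FLW] has to go beyond these groups. We do not use [O1].
* Kapovich and Kleiner showed that a CAT(0) $PD_3$ group is hyperbolic or contains $\mathbb Z^2$ [KK2].
* Bartels, Lück and Weinberger realized torsion-free hyperbolic groups with boundary $S^{n-1}$, $n\ge6$, by closed aspherical manifolds [BLW]. The case $n=5$ is announced without proof in [FLW, §2.1].
* By the preprint [O2], some $PD_4$ group is not the fundamental group of a closed aspherical manifold.

### New results

A *$\mathcal Z$-structure* on $G$ [Be] is a compact Euclidean retract $\bar E$ with a $Z$-set $Z$, called the *boundary*, and a free, proper, cocompact action of $G$ on $E=\bar E\setminus Z$. The translates of each compact subset of $E$ must form a null family in $\bar E$.

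**Theorem A.** *Let $G$ be a Farrell–Jones $PD_3$ group satisfying at least one of the following.*

* *(a) $G$ satisfies a quadratic isoperimetric inequality.*
* *(b) $G$ has a $\mathcal Z$-structure.*
* *(c) The Euclidean or the hyperbolic plane embeds coarsely in $G$.*

*Then there is a degree one normal map from a closed smooth 3-manifold to $BG$ with zero surgery obstruction in $L_3^s(\mathbb ZG,w)$. For every closed smooth, PL or topological manifold $N$ with $\dim N\ge2$, the product $BG\times N$ is simple homotopy equivalent to a closed manifold of the same category.*

Hyperbolicity means a *linear* isoperimetric inequality, so (a) contains the realization theorem of [FLW]. Automatic groups also satisfy (a). Every closed aspherical 3-manifold group satisfies (b) [GHP, Theorem 9.11]. Thus in case (b) all the hypotheses are necessary for $G$ to be a 3-manifold group, which hyperbolicity is not.

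Condition (c) holds if $G$ contains the fundamental group of a closed aspherical surface. By [St] and [KK1, §1], it therefore holds if $G$ has a non-free subgroup of type $FP_2$ and infinite index. By [HT, Theorem A], it also holds if $G$ has a nonzero homogeneous quasimorphism with coarsely connected quasikernel.

To my knowledge none of (a), (b), (c) is known to force a Farrell–Jones $PD_3$ group to be a 3-manifold group, even given Cannon's conjecture.

Say that $G$ *has a normal map* if there is a degree one normal map from a closed topological manifold to $BG$. This is necessary for $BG$ to be homotopy equivalent to a closed manifold. For Farrell–Jones groups it is automatic if $n=3$ [FLW, Theorem 3.1], or if $G$ is orientable and $n\le6$ [HLWW, Corollary 3.2 and Remark 3.3]. It is also needed in the construction of homology manifolds on which [BLW] and [FLW] rely; see [BFMW].

**Theorem B.** *Let $G$ be a Farrell–Jones $PD_n$ group that has a normal map. Suppose that*

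* *$G$ has a $\mathcal Z$-structure whose boundary contains a topologically embedded $(n-2)$-disk, or*
* *some Hadamard manifold of dimension $n-1$ embeds coarsely in $G$.*

*Then $BG\times N$ is simple homotopy equivalent to a closed topological manifold for every closed manifold $N$ with $n+\dim N\ge5$. In particular, if $n\ge5$, then $G$ is the fundamental group of a closed aspherical manifold.*

The disk may be wild, and the boundary need not be a manifold or an ANR. As a special case, let $G$ be an orientable torsion-free hyperbolic group with boundary $S^3$ or $S^4$. Using [BM], we get that $BG\times S^1$, respectively $BG$, is homotopy equivalent to a closed manifold.

When $N$ is aspherical with Farrell–Jones fundamental group, the manifolds in both theorems are unique up to homeomorphism [FLW, Theorem 0.5]. I do not treat arbitrary Farrell–Jones $PD_3$ groups, nor the supplement on $G$-coverings in [FLW, Theorem 0.4(2)].

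### Method

Surgery theory gives a manifold $Y\simeq BG\times\mathbb{CP}^2$ and reduces the problem to showing that a Pontryagin-class invariant $\ell\in1+8\mathbb Z$ of $Y$ equals 1. We prove $|\ell|\le1$ whenever the universal cover of $BG$ contains suitable large singular cells of codimension one.

Detecting Pontryagin classes with flat bundles over products of surfaces is an idea from Gromov's proof of Novikov's theorem [Gr]. Computing signatures on separating hypersurfaces goes back to Novikov [No]. Homology manifold surgery is not used.

## 2. The surgery reduction

Write $C=\mathbb{CP}^2$, let $h$ generate $H^2(C;\mathbb Z)$, and let $\mathcal L=1+\mathcal L_1+\cdots$ be the Hirzebruch class.

Let $G$ be a Farrell–Jones $PD_n$ group with a normal map. We recall some facts from [FLW, §§4–5]. There is a finite $n$-dimensional model $X$ for $BG$, decorations of $L$-groups do not matter, and the $L$-theory assembly map is an isomorphism. The surgery obstruction of a normal map to $X$ therefore has a component
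$$s(X)\in H_n(X;L_0(\mathbb Z)^w)=\mathbb Z .$$
It has the following properties.

* **(S1)** It is independent of the normal map. It vanishes if and only if some degree one normal map to $X$ has zero surgery obstruction.
* **(S2)** Rationally, the symmetric signature of $X$ is the assembly of a unique class, whose component in $H_n(X;\mathbb Q^w)$ is $(1-8s(X))[X]$.

Assembly commutes with transfer to finite covers, and transfer preserves fundamental classes. So $s(X)$ does not change on passing to the orientation cover.

**Lemma 2.1.** *If $X$ is oriented, there is a closed topological manifold $Y\simeq X\times C$. The value $\ell$ of $\mathcal L_1(Y)$ on $[\mathrm{pt}\times C]$ is $1-8s(X)$.*

*Proof.* The surgery obstructions of the normal maps to $X\times C$ form a coset of the image of
$$H_{n+4}(X\times C;\mathbf L\langle1\rangle)\to H_{n+4}(X;\mathbf L\langle1\rangle)\to H_{n+4}(X;\mathbf L)\cong L_{n+4}(\mathbb ZG);$$
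see [Ra, §§17–18]. The first arrow is split surjective. The second is surjective because $\dim X=n$. So some obstruction vanishes, and surgery produces $Y$.

Let $p:Y\to X$ be the projection. Rationally, the symmetric signature of $Y$ is the assembly of $p_*(\mathcal L(Y)\cap[Y])$ [Ra, §16]. The degree $n$ component of this class is $\ell[X]$. By homotopy invariance and the product formula, the symmetric signatures of $Y$ and $X$ correspond under 4-periodicity. Now apply (S2). ∎

## 3. A signature inequality

Let $D$ be the closed unit ball of $\mathbb R^k$, where $k\ge2$.

**Proposition 3.1.** *There is $\varepsilon_k>0$ with the following property. Let $W$ be an oriented topological $(k+5)$-manifold without boundary. Let $O_0\subset O_1\subset O_2\subset O_3$ be open subsets of $W$, and let*
$$r=(\gamma,c):W\to D\times C,\qquad j:D\times C\to O_0$$
*be continuous. Suppose that:*

1. *$\mathcal L(W)=1+\ell\,c^*h^2$;*
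2. *$cj$ is homotopic to the projection, and $|\gamma j(z,w)-z|<\varepsilon_k$ for all $(z,w)$;*
3. *for $i=0,1,2$, the inclusion $O_i\to O_{i+1}$ is homotopic to $jr$ by a homotopy that moves $\gamma$ by less than $\varepsilon_k$.*

*Then $|\ell|\le1$.*

We use three facts about real symmetric forms, which may be degenerate.

* **(L1)** A sum of two isotropic subspaces has signature zero. Indeed, the form pulled back to their direct sum is isomorphic to its negative.
* **(L2)** Passing to a subspace of codimension at most $b$ changes the signature by at most $b$.
* **(L3)** In a nondegenerate space $H$, call $Q$ *coisotropic* if $Q^\perp\subset Q$. The intersection of two coisotropic subspaces has signature $\operatorname{sign}H$. This follows from (L1) and the identity $\operatorname{sign}Q+\operatorname{sign}Q^\perp=\operatorname{sign}H$, which holds for every subspace $Q$.

Topological transversality [KS, Essay III] is applied below only to manifolds of dimension at least 7.

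### Step 1. A separating hypersurface

Assume $\varepsilon_k<1/8$. For $A\subset W$ put $A[t]=A\cap\{|\gamma|<t\}$. Let $B_t\subset\mathbb R^k$ be the open ball of radius $t$. Choose a compact neighbourhood $J\subset O_0$ of the image of $j$.

The set $j(\partial D\times C)$ misses $O_3[3/4]$. So $j$ defines a locally finite cycle of codimension one in $O_3[3/4]$. Represent its Poincaré dual, with supports, by a map $\theta:O_3[3/4]\to\mathbb R/\mathbb Z$ that vanishes outside $J$ and is transverse to $1/2$.

The hypersurface $\theta^{-1}(1/2)$ is homologous to this cycle with supports in $J[3/4]$. By (2), the proper map
$$r:\theta^{-1}(1/2)\to B_{3/4}\times C$$
has degree $\pm1$.

By (3), the inclusion $O_2[1/2]\to O_3[3/4]$ factors up to homotopy through the simply connected space $B_{1/2}\times C$. Hence $\theta$ lifts to $v:O_2[1/2]\to\mathbb R$. The hypersurfaces $v^{-1}(t)$, for $t\in\frac12+\mathbb Z$, map properly to $B_{1/2}\times C$. Only finitely many meet a given fibre, and their degrees sum to $\pm1$.

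So one of them has an integer degree $d\ne0$. After adding a constant to $v$, it is $v^{-1}(0)$. It is contained in $O_0$.

### Step 2. A flat bundle

Choose $e\in\{0,1\}$ with $k+e=2m+1$, and put $\mu=m+2$. Let $S$ be the closed oriented surface of genus two, and let $P$ be the product of $m$ copies of $S$.

A lift of a Fuchsian representation to $SL_2(\mathbb R)$ defines a flat symplectic plane bundle $V_1$ over $S$, with Euler number $\pm1$. Its cohomology is concentrated in degree one and has dimension 4. By Meyer's formula [Me], the signature of the cup product form on $H^1(S;V_1)$ is $\pm4$ times the Euler number. So this form is definite.

Let $V=V_1^{\boxtimes m}$. Then $H^*(P;V)$ is concentrated in degree $m$, has dimension $b=4^m$, and carries a definite form. In particular
$$\dim H_\mu(P\times C;V)=b,\qquad H_{\mu+1}(P\times C;V)=0.\tag{3.1}$$

Let $\omega$ be the orientation class of $P$. For a closed oriented topological $2\mu$-manifold $M$ and a map $\pi:M\to P$,
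$$\operatorname{sign}(M;\pi^*V)=\pm b\,\langle\pi^*\omega\cup\mathcal L_1(M),[M]\rangle.\tag{3.2}$$
To see this, note that both sides are bordism invariants. Rationally, the bordism of $P$ is spanned by products $P'\times M'$, where $P'$ is a product of some of the factors of $P$ and $M'$ is smooth. If $P'\neq P$, both sides vanish, since $V|P'$ has a flat Lagrangian subbundle. If $P'=P$, use the product formula and the signature theorem.

Since $S\times\mathbb R$ embeds as an open subset of $\mathbb R^3$, induction embeds $P\times\mathbb R$ as an open subset of $\mathbb R^{2m+1}$. Fix such an embedding with image in $B_{1/4}\times\mathbb R^e$. It depends only on $k$.

For $i\le2$, let $U_i\subset O_i\times\mathbb R^e$ be the preimage of $P\times\mathbb R$ under $\gamma\times\mathrm{id}$. These are manifolds of dimension $2\mu+2$, and $r\times\mathrm{id}$ gives a map
$$\rho=(\pi,u,c):U_2\to P\times\mathbb R\times C.$$
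Put $\Sigma=U_2\cap\{v=0\}$ and $U_i^\pm=U_i\cap\{\pm v\ge0\}$. Then $\Sigma\subset U_0$, and $\rho|\Sigma$ is proper of degree $\pm d$.

Now choose $\varepsilon_k$ small in terms of the fixed embedding. By (2), (3) and uniform continuity on compact sets, $j\times\mathrm{id}$ gives a map $\hat\jmath:P\times[-7,7]\times C\to U_0$ with the following property.

> **(∗)** The map $u\hat\jmath$ differs from the $\mathbb R$-coordinate by less than $1/2$. For $i=0,1$, the inclusion $U_i\cap\{|u|<6\}\to U_{i+1}$ is homotopic to $\hat\jmath\rho$ by a homotopy that moves $u$ by less than $1/2$.

We may also assume that $\hat\jmath$ and these homotopies change the $P$-coordinate by much less than the injectivity radius of $P$. All pullbacks of $V$ are then identified consistently by transport along short paths.

We arrange (∗) first with $1/4$ in place of $1/2$. It then survives a small perturbation of $u$, supported in $\{|u|<5\}$, that makes $u|\Sigma$ transverse to the integers in $[-4,4]$. By (1) and (3.2), the level manifolds $\Sigma\cap u^{-1}(t)$ at these integers all have twisted signature
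$$\sigma=\pm\,\ell\,d\,b.\tag{3.3}$$
Since $|d|\ge1$, it remains to prove that $|\sigma|\le b$.

### Step 3. Forms on intervals

Intervals $I$ are closed subintervals of $[-4,4]$, possibly points. For $A\subset U_2$ write
$$H_p(A|I)=H_p(A,A\setminus u^{-1}I;\pi^*V).$$
Put
$$F(I)=H_{\mu+1}(\Sigma|I)\cong\check H^\mu(\Sigma\cap u^{-1}I;\pi^*V).$$
There are restriction maps to subintervals. By Mayer–Vietoris, classes on two intersecting intervals that agree on the intersection can be glued to a class on the union.

Intersection in $\Sigma$, followed by $u_*$ into $H_1(\mathbb R,\mathbb R\setminus I;\mathbb R)=\mathbb R$, defines a symmetric form on $F(I)$. Restriction preserves these forms. For an integer $t$, the form on $F(t)$ is the twisted cup product form of the level manifold. It is nondegenerate and has signature $\sigma$.

Let $a<a'$ be integers, and let $Q\subset F(a)$ and $Q'\subset F(a')$ be coisotropic. We claim that
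$$\operatorname{sign}\{x\in F([a,a']):x|_a\in Q,\ x|_{a'}\in Q'\}=\sigma.\tag{3.4}$$
By Lefschetz duality, the image $\Lambda$ of $F([a,a'])$ in $F(a)\oplus F(a')$ is Lagrangian for the difference of the two forms. Let $Q''=\{x|_{a'}:x|_a\in Q\}$. If $y\perp Q''$, then
$$(0,y)\in\big(\Lambda\cap(Q\oplus F(a'))\big)^\perp=\Lambda+(Q^\perp\oplus0).$$
Since $Q^\perp\subset Q$, this gives $y\in Q''$. So $Q''$ is coisotropic. The space in (3.4) maps onto $Q''\cap Q'$ preserving forms, and (L3) proves the claim.

The argument also shows that the image of $F([a,a'])$ at either endpoint is coisotropic.

### Step 4. An involution that reverses the form

Define
$$F^0(I)=\ker\big(\rho_*:F(I)\to H_\mu(P\times C;V)\big),$$
using the Künneth isomorphism for $P\times(\mathbb R,\mathbb R\setminus I)\times C$. By (3.1), $F^0(I)$ has codimension at most $b$. The map $\rho_*$ commutes with restriction. So a class lies in $F^0$ as soon as one of its restrictions does.

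Put
$$K_\pm(I)=\ker\big(F(I)\to H_{\mu+1}(U_1^\pm|I)\big).$$
These subspaces lie in $F^0(I)$, because $\rho$ is defined on $U_1$.

They are also isotropic. By Lefschetz duality, $K_\pm(I)$ consists of the restrictions of compactly supported cohomology classes on $U_1^\pm\cap u^{-1}I$. A product of two such classes is again such a restriction. Its dual relative 1-cycle therefore dies in $U_1^\pm$, and so is killed by $u_*$.

Let $I'$ be obtained from $I$ by removing length $1/2$ at each end. By (∗) and excision, for $i=0,1$ the map $H_p(U_i|I)\to H_p(U_{i+1}|I')$ factors as
$$H_p(U_i|I)\xrightarrow{\rho_*}H_{p-1}(P\times C;V)\xrightarrow{\hat\jmath_*}H_p(U_{i+1}|I').\tag{3.5}$$
We combine this with the Mayer–Vietoris sequences
$$H_{\mu+2}(U_i|I)\xrightarrow{\partial}F(I)\to H_{\mu+1}(U_i^+|I)\oplus H_{\mu+1}(U_i^-|I)\to H_{\mu+1}(U_i|I)$$
to get two facts.

* **Existence.** If $x\in F^0(I)$, then $x|_{I'}\in K_+(I')+K_-(I')$. Indeed, (3.5) with $i=0$ shows that $x|_{I'}$ dies in $H_{\mu+1}(U_1|I')$.
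* **Uniqueness.** If $x\in K_+(I)\cap K_-(I)$, then $x|_{I'}=0$. Indeed, $x=\partial\xi$ with $\xi\in H_{\mu+2}(U_1|I)$. By (3.5) and (3.1), $\xi$ dies in $H_{\mu+2}(U_2|I')$.

For $I$ of length at least 2, let $I^-=(I')'$. Given $x\in F^0(I)$, write $x|_{I'}=x_++x_-$ with $x_\pm\in K_\pm(I')$, and set
$$\tau x=(x_+-x_-)|_{I^-}.$$
By uniqueness, $\tau:F^0(I)\to F^0(I^-)$ is well defined, linear and compatible with restriction. Where it is defined, $\tau^2$ is restriction. Since the $K_\pm$ are isotropic, $\tau$ reverses the sign of the form.

### Step 5. The estimate

Let $\mathcal T=\tau F^0([-3,3])\subset F^0([-2,2])$. By (3.4) with no endpoint conditions, $F([-3,3])$ has signature $\sigma$. Since $\tau$ reverses the form, (L2) gives
$$|\operatorname{sign}\mathcal T+\sigma|\le b.\tag{3.6}$$

We now estimate $\operatorname{sign}\mathcal T$ in a second way. The subspaces
$$Q=F([-4,-2])|_{-2}+\mathcal T|_{-2},\qquad Q'=F([2,4])|_2+\mathcal T|_2$$
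are coisotropic, because each contains a coisotropic subspace. Let
$$\mathcal A=\{x\in F^0([-2,2]):x|_{-2}\in Q,\ x|_2\in Q'\}.$$
By (3.4) and (L2),
$$|\operatorname{sign}\mathcal A-\sigma|\le b.\tag{3.7}$$

Clearly $\mathcal T\subset\mathcal A$. We show that the two spaces have the same image in $F(0)$.

Let $x\in\mathcal A$. By the definition of $Q'$ and gluing, there is $y\in F^0([-3,3])$ such that $x-\tau y$ extends to a class $x'\in F^0([-2,4])$. Put
$$w_r=y|_{[-1,3]}+\tau x'\in F^0([-1,3]).$$
On $[-1,1]$ this class equals $y+\tau x-\tau^2y=\tau x$. In the same way, $Q$ gives $w_l\in F^0([-3,1])$ that restricts to $\tau x$ on $[-1,1]$. Glue $w_l$ and $w_r$ to a class $w\in F^0([-3,3])$. Then $\tau w\in\mathcal T$ and
$$(\tau w)|_0=\tau^2x=x|_0.$$

So the images agree, and $\operatorname{sign}\mathcal T=\operatorname{sign}\mathcal A$. Now (3.6) and (3.7) give $|\sigma|\le b$. By (3.3), $|\ell|\le1$. This proves Proposition 3.1. ∎

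## 4. Wide cells

Let $E$ be the universal cover of a compact ENR model for $BG$, with a proper $G$-invariant metric. Write $N_R$ for closed $R$-neighbourhoods.

**Definition 4.1.** The space $E$ *has wide $k$-cells* if for all $R,\varepsilon>0$ there are continuous maps $f:D\to E$ and $g:E\to D$, and a homotopy $\Phi$ from $\mathrm{id}_E$ to $fg$, with the following properties. Put
$$A_0=f(D),\qquad A_{i+1}=\Phi(N_R(A_i)\times[0,1]).$$

* **(W1)** $|gf(z)-z|<\varepsilon$ for all $z\in D$.
* **(W2)** $|g(y)-g(x)|<\varepsilon$ whenever $x\in A_3$ and $y$ lies in $N_R(x)$ or on the $\Phi$-track of $x$.

Here $D$ may be replaced by any fixed metric space homeomorphic to it.

**Theorem 4.2.** *Let $G$ be a Farrell–Jones $PD_n$ group with a normal map. If some such $E$ has wide $(n-1)$-cells, then $s(X)=0$.*

*Proof.* Passing to the orientation cover does not change $E$ or $s(X)$, so assume that $X$ is oriented. Put $k=n-1$. Let $W$ be the universal cover of the manifold $Y$ of Lemma 2.1.

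There is a $G$-homotopy equivalence $a=(p,c):W\to E\times C$, with a $G$-homotopy inverse $a'$. Since $E$ is contractible, $\mathcal L(W)=1+\ell c^*h^2$. By cocompactness there is $R$ such that all tracks of the homotopies $aa'\simeq\mathrm{id}$ and $a'a\simeq\mathrm{id}$ project to sets of diameter less than $R$ in $E$.

Take $f,g,\Phi$ for this $R$ and for $\varepsilon=\varepsilon_k/2$. Put
$$\gamma=gp,\qquad j=a'\circ(f\times\mathrm{id}),\qquad O_i=\{y\in W:\operatorname{dist}(p(y),A_i)<R\}.$$
Then $j$ maps into $O_0$, and condition (2) of Proposition 3.1 follows from (W1) and (W2).

Let $y\in O_i$ with $i\le2$. Follow the homotopy from $y$ to $a'a(y)$, and then the path $a'(\Phi_t(p(y)),c(y))$, which ends at $jr(y)$. The image under $p$ stays at distance less than $R$ from the $\Phi$-track of $p(y)$, and that track lies in $A_{i+1}$. So the homotopy stays in $O_{i+1}$ and moves $\gamma$ by less than $2\varepsilon$. This is condition (3).

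Proposition 3.1 gives $|1-8s(X)|\le1$. Since $s(X)$ is an integer, it is zero. ∎

## 5. Constructing wide cells

### 5.1 From a disk in the boundary

**Lemma 5.1.** *If the boundary of a $\mathcal Z$-structure $(\bar E,Z)$ contains an embedded closed $(k-1)$-disk $\Delta$, then $E$ has wide $k$-cells.*

*Proof.* Give $\bar E$ a metric $\bar d$ of diameter at most 1, and put $\delta(x)=\bar d(x,Z)$. Since $Z$ is a $Z$-set, there is a homotopy $H_t$ of $\bar E$ with $H_0=\mathrm{id}$ and $H_t(\bar E)\subset E$ for $t>0$. Tietze's theorem gives a retraction $g_1:\bar E\to\Delta$.

The map $\Psi(x)=H_{\delta(x)}(g_1(x))$ fixes $\Delta$ and sends $E$ into $E$. As $\bar E$ is an absolute retract, there is a homotopy $\Theta'_t$ from the identity to $\Psi$ that fixes $\Delta$. Then
$$\Theta_t(x)=H_{t(1-t)\delta(x)}(\Theta'_t(x))$$
is another such homotopy, and it preserves $E$.

Call $A\subset E$ *conical* if $A\cup\Delta$ is compact. If $A$ is conical, so is $\Theta(A\times[0,1])$. By the nullity condition, so is $N_R(A)$. Hence all the sets
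$$\Gamma_0=\{H_t(z):z\in\Delta,\ 0<t\le1\},\qquad\Gamma_{i+1}=\Theta(N_R(\Gamma_i)\times[0,1])$$
are conical.

For $x\in\Gamma_3$, let $\Omega(x)$ be the union of $N_R(x)$ and the $\Theta$-track of $x$. Its $\bar d$-diameter tends to zero as $\delta(x)\to0$. Consequently
$$\operatorname{diam}g_1(\Omega(x))\to0\ \text{ as }\delta(x)\to0,\qquad g_1H_t|_\Delta\to\mathrm{id}_\Delta\ \text{ as }t\to0,\tag{5.1}$$
both uniformly.

Consider the subsets of $(0,1]$ of the form $\delta(\Omega(x))$ with $x\in\Gamma_3$, or $\{t,\delta(H_t(z))\}$ with $z\in\Delta$ and $t>0$. By compactness, the union of those that meet a given interval $[t',1]$, $t'>0$, is bounded away from zero. So we can choose $1=t_0>t_1>\cdots\to0$ such that none of these sets meets both $[t_i,1]$ and $(0,t_{i+1}]$.

Let $\lambda:(0,1]\to[0,\infty)$ be a decreasing homeomorphism with $\lambda(t_i)=i$. It varies by at most 2 on each of these sets. Put $\beta=\lambda\circ\delta$.

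For large $T$, use the cell $\Delta\times[T,2T]$, identified with $\Delta\times[0,1]$ by rescaling. Define
$$f(z,y)=H_{\lambda^{-1}(y)}(z),\qquad g(x)=(g_1(x),\beta_T(x)),$$
where $\beta_T(x)$ is the point of $[T,2T]$ nearest to $\beta(x)$. Let $\Phi$ be $\Theta$, followed by the path $H_{\lambda^{-1}(y)}(g_1(x))$ as $y$ runs from $\beta(x)$ to $\beta_T(x)$.

Induction gives, for $i\le3$,
$$A_i\subset\Gamma_i,\qquad\beta(A_i)\subset[T-2-4i,\ 2T+2+4i].$$
So the errors in (W1) and (W2) in the second coordinate are at most $16/T$ after rescaling. By (5.1), the errors in the first coordinate also tend to zero as $T\to\infty$. ∎

### 5.2 From coarsely embedded balls

From now on $E$ is the universal cover of a finite $n$-dimensional simplicial model for $BG$, with its path metric $d$. For $\nu\ge1$ put $d_\nu=d/\nu$.

**Lemma 5.2.** *Suppose that there are nondecreasing functions $\kappa,\eta_-,\eta_+$, with $\eta_-(t)\to\infty$, that have the following property. For every $T$ there are a number $\nu\ge1$, a closed ball $B$ of radius $T$ in a Hadamard $k$-manifold, and a map $\varphi:B\to E$ such that:*

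* *(i) $\eta_-(d_B(z,z'))\le d_\nu(\varphi z,\varphi z')\le\eta_+(d_B(z,z'))$ for all $z,z'\in B$;*
* *(ii) every subset of $E$ of $d_\nu$-diameter at most $t$ contracts inside a set of $d_\nu$-diameter at most $\kappa(t)$.*

*Then $E$ has wide $k$-cells.*

*Proof.* Distances in $E$ are measured with $d_\nu$, and all bounds below are independent of $T$. By (ii), we can extend $\varphi$ from the vertices of a fine triangulation of $B$ over the skeleta. So, after changing $\eta_\pm$, we may assume that $\varphi$ is continuous.

Take a locally finite partition of unity $\{\chi_\alpha\}$ on $E$ whose supports have diameter at most 1. Choose $x_\alpha$ in the support of $\chi_\alpha$, and $z_\alpha\in B$ with $\varphi(z_\alpha)$ nearest to $x_\alpha$. Let $\psi(x)\in B$ be the centre of mass of the points $z_\alpha$ with weights $\chi_\alpha(x)$. The map $\psi$ is continuous.

If $d_\nu(x,\varphi z)\le t$ and $\chi_\alpha(x)\ne0$, then $d_\nu(\varphi z_\alpha,\varphi z)\le2t+2$. By (i) and the convexity of balls, there is a function $\zeta$ such that
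$$d_\nu(x,\varphi z)\le t\quad\Longrightarrow\quad d_B(\psi x,z)\le\zeta(t).\tag{5.2}$$
In particular, $d_\nu(x,\varphi\psi x)$ is bounded in terms of $d_\nu(x,\varphi B)$. Using (ii) and induction over the skeleta of $E$, we obtain a homotopy $\Phi$ from the identity to $\varphi\psi$. The diameter of the track of $x$ is again bounded in terms of $d_\nu(x,\varphi B)$.

Fix $R$. Since $d_\nu\le d$, the set $A_3$ generated from $A_0=\varphi(B)$ lies in a bounded neighbourhood of $\varphi(B)$. Any two points $x,y$ as in (W2) are then at bounded distance from a common point $\varphi(z)$. By (5.2), $d_B(\psi x,\psi y)$ is bounded, and so is $d_B(\psi\varphi z,z)$ for every $z\in B$.

The map $\iota=T^{-1}\exp^{-1}:B\to D$ is a $(1/T)$-Lipschitz homeomorphism. For large $T$, the maps $f=\varphi\iota^{-1}$ and $g=\iota\psi$ satisfy (W1) and (W2). ∎

Since $E$ is contractible and cocompact, (ii) always holds for $\nu=1$. This gives:

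**Corollary 5.3.** *If a Hadamard $k$-manifold embeds coarsely in $G$, then $E$ has wide $k$-cells.*

### 5.3 From a quadratic isoperimetric inequality

We use two known results about a group with a quadratic isoperimetric inequality.

* **(P)** It satisfies a linear isodiametric inequality (Papasoglu [Pa]; see also [Ri]).
* **(We)** If it is not hyperbolic, there are subsets $Z_i$ of a bounded thickening of its Cayley graph, and scales $r_i\to\infty$, such that $r_i^{-1}Z_i$ converges in the Gromov–Hausdorff sense to a compact space $Z_\infty$. This space contains a Lipschitz image of a compact subset of $\mathbb R^2$ with positive Hausdorff 2-measure (Wenger [We]; see §1.1, Steps 1–2, and §3 there).

**Lemma 5.4.** *Let $G$ be a Farrell–Jones $PD_3$ group with a quadratic isoperimetric inequality. There is a constant $C_0$ such that every subset of $E$ of diameter at most $t$ contracts inside a set of diameter at most $C_0(t+1)$.*

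*Proof.* For a vertex $x$, let $B(t)$ be the full subcomplex on the vertices at edge distance at most $t$ from $x$. We first find $c_0$ such that $B(t)\to B(c_0t)$ is trivial on $\pi_1$ and on $H_2$, for all $x$ and all $t\ge1$.

The group $\pi_1B(t)$ is generated by loops of length at most $2t+1$. So the assertion for $\pi_1$ follows from (P).

For $H_2$, Poincaré duality gives a chain homotopy equivalence $\mathcal P:C_*(E)\to C_c^{3-*}(E)$. Let $\mathcal P'$ be a homotopy inverse, and let $\mathcal H$ be a chain homotopy between $\mathcal P'\mathcal P$ and the identity. All three can be chosen equivariant up to the orientation character, so they move supports a bounded distance.

Let $z$ be a 2-cycle in $B(t)$, and write $z=\partial y$ in $E$. Then $\mathcal Py$ is a finitely supported function on the vertices. Its coboundary is supported in $B(t+c_1)$, for a constant $c_1$. So $\mathcal Py$ vanishes at every vertex that can be joined to infinity outside this ball.

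By cocompactness, every vertex lies within a fixed distance of a bi-infinite geodesic in the 1-skeleton. If both rays from a point on such a geodesic meet $B(t+c_1)$, then that point lies in $B(2t+2c_1)$. Hence $\mathcal Py$ is supported in $B(2t+c_2)$. As $E$ has no 4-cells, $y=\mathcal P'\mathcal Py\pm\mathcal Hz$. So $y$ is supported in $B(2t+c_3)$, which proves the assertion for $H_2$.

Put $B_i=B(c_0^it)$. The inclusion $B_{i+1}\to B_{i+2}$ lifts to the universal cover of $B_{i+2}$. By the Hurewicz theorem, $B_i\to B_{i+2}$ is therefore trivial on $\pi_2$ as well as on $\pi_1$.

It follows that $B_i\to B_{i+4}$ is null-homotopic on the 2-skeleton. So it factors up to homotopy through $B_i/B_i^{(2)}$, a wedge of 3-spheres. We have $H_3(B_i)=0$, because $E$ is a contractible 3-complex. Hence $B_i\to B_{i+4}$ is trivial on $\pi_3$. The composite $B_0\to B_4\to B_8$ is then null-homotopic. ∎

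**Corollary 5.5.** *If $G$ is as in Lemma 5.4 and is not hyperbolic, then $E$ has wide 2-cells.*

*Proof.* By Lemma 5.4, condition (ii) of Lemma 5.2 holds for all $\nu\ge1$, with $\kappa(t)=C_0(t+1)$.

Kirchheim's metric differentiability theorem, in the form [We, Theorem 2.1], applies to $Z_\infty$. It shows that every finite subset of $\mathbb R^2$ embeds in $Z_\infty$ after rescaling, with a bi-Lipschitz constant independent of the subset.

Apply this to the points of $\mathbb Z^2$ in the disk of radius $T+2$. Approximate their images in $Z_i$ for large $i$, and carry them to $E$ by a quasi-isometry. We obtain some $\nu\ge1$ and a bi-Lipschitz embedding of these lattice points in $(E,d_\nu)$, with constant independent of $T$. Composing with a nearest lattice point map gives condition (i) for the Euclidean disk of radius $T$. ∎

## 6. Proofs of the theorems

*Proof of Theorem B.* Lemma 5.1 or Corollary 5.3 gives wide $(n-1)$-cells. By Theorem 4.2 and (S1), some degree one normal map $M\to X$ has zero simple surgery obstruction. By the product formula, so does $M\times N\to X\times N$. In dimension at least 5, surgery turns this map into a simple homotopy equivalence. ∎

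*Proof of Theorem A.* A smooth normal map to $X$ exists by [FLW, Theorem 3.1]. In each case there are wide 2-cells.

* In case (b), the boundary is $S^2$ by [Be, Theorem 2.8 and Remark 2.9]. It contains an arc, so Lemma 5.1 applies.
* In case (c), Corollary 5.3 applies.
* In case (a), either $G$ is hyperbolic, and then it satisfies (b) by [BM], or Corollary 5.5 applies.

By Theorem 4.2 and (S1), some topological normal invariant of $X$ has zero surgery obstruction. The map $\mathrm{G/O}\to\mathrm{G/Top}$ is an isomorphism on $\pi_i$ for $i\le3$, and $\dim X=3$. So this invariant is represented by a smooth normal map $M^3\to X$. Take the product with $N$ and do surgery in the category of $N$. ∎
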